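\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\title[An explicit perfect circle-valued Morse function]{An explicit perfect circle-valued Morse function on a hyperbolic $6$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Italiano and Migliorini that some finite-volume hyperbolic $6$-manifold carries a perfect circle-valued Morse function. The manifold is described by quadratic equations, the function is the argument of a polynomial, and the critical points are found by differentiating.
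\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic $3$-manifolds fibre over the circle in abundance: by work of Agol and Wise \cite{Agol,Wise}, each one of finite volume does so after passing to a finite cover. Far fewer examples are known in higher dimension. Italiano, Martelli and Migliorini \cite{IMM} found fibred hyperbolic $5$-manifolds, and Guo \cite{Guo} has recently constructed fibred hyperbolic $7$-manifolds.

In even dimension the Euler characteristic forces critical points, and one looks for a map to the circle with no more of them than it forces. Battista and Martelli \cite{BM} built such maps in dimension $4$, and Italiano and Migliorini \cite{IM} in dimension $6$. Here we give a short proof of the latter result.

\begin{maintheorem}[Italiano--Migliorini]\label{thm:main}
There is a complete hyperbolic $6$-manifold of finite volume with a perfect circle-valued Morse function, all of whose critical points have index $3$.
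\end{maintheorem}

Restricting our function to a hypersurface, we also recover the main theorem of \cite{IMM}.

\begin{maincorollary}[Italiano--Martelli--Migliorini]\label{cor:five}
Some complete hyperbolic $5$-manifold of finite volume fibres over the circle.
\end{maincorollary}

\subsection*{Perfect Morse functions}
We follow the conventions of \cite{BM}. A cusped hyperbolic manifold $M$ is diffeomorphic to the interior of a compact manifold $\bar M$. A \emph{circle-valued Morse function} on $M$ is the restriction of a smooth map $f\colon\bar M\to S^1$ with non-degenerate critical points, such that $f|_{\partial\bar M}$ has no critical points. It is \emph{perfect} if the number of its critical points is $|\chi(M)|$. The Poincar\'e--Hopf formula gives $\chi(M)=\sum(-1)^{\mathrm{index}}$, summed over the critical points, so $f$ is perfect whenever they all have the same index.

\subsection*{Main techniques}
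The proof in \cite{IM} glues copies of a right-angled polytope $P^6$, and extends the game of states and moves of Jankiewicz, Norin and Wise \cite{JNW} to define a Bestvina--Brady Morse function \cite{BB} on the barycentric subdivision of the dual cube complex. Its ascending and descending links are then collapsed, the function is extended over the cusps, and the resulting PL handle decomposition is smoothed.

We take the following ideas from \cite{IM}. The manifold is theirs, and the rows of the matrix \eqref{eq:R} below are, in other coordinates, four of their five moves. The first assertion of Lemma~\ref{lem:test} is a smooth counterpart of their notion of good face. The faces examined in Proposition~\ref{prop:where}, and the property of the ideal vertices used in Section~\ref{sec:cusps}, also appear in their work.

The new ingredient is a formula for the function. We adjoin to $P^6$ a square root of each linear form that defines a facet, as is customary for moment-angle manifolds \cite[Chapter~6]{BP}, and take the argument of a polynomial in these square roots. Finding the critical points is then a small problem in linear algebra. No cube complexes, links, collapses or smoothing theory are needed. We use no result of \cite{IM}: beyond basic differential topology, we quote only the standard description of $P^6$ in Theorem~\ref{thm:P}.

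\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} builds a manifold from a right-angled polytope by taking square roots.
\item Section~\ref{sec:P} gives coordinates on $P^6$ and defines the function.
\item Section~\ref{sec:crit} finds the critical points and their index.
\item Section~\ref{sec:cusps} treats the cusps, and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:five}.
\item Section~\ref{sec:related} mentions related work.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $P\subset\HH^n$, with $n\ge3$, be a right-angled polytope of finite volume. In the hyperboloid model it is given by inequalities $\ell\ge0$, where $\ell$ runs over a set $L$ of linear forms, one for each facet. We project $P$ radially to an affine hyperplane in which it becomes a compact convex polytope with its ideal vertices deleted. An \emph{open face} is the relative interior of a face, where $P$ counts as a face and the ideal vertices do not. Set
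\begin{equation}\label{eq:M}
M=\{(p,t)\in P\times\RR^L : t_\ell^2=\ell(p)\text{ for all }\ell\in L\}.
\end{equation}

The forms in $L$ that vanish at a point $p\in P$ are pairwise orthogonal, so they are part of a system of affine coordinates on the hyperplane. Replacing each such $\ell$ by $t_\ell$ gives a chart of $M$ around any point above $p$. Thus $M$ is a smooth $n$-manifold, and the projection $M\to P$ is a smooth covering over each open face.

The next lemma identifies $M$ with the manifold given by L\"obell's construction \cite{Lob}. It amounts to the uniqueness of the smooth structure on a double (compare \cite{Davis}).

\begin{lemma}\label{lem:hyp}
The manifold $M$ is diffeomorphic to a connected complete hyperbolic manifold of finite volume. So is every component of a hypersurface $\{t_\ell=0\}$.
\end{lemma}

\begin{proof}
Number the forms in $L$, and define $M_k$ as in \eqref{eq:M} using only the first $k$ of them. Let $N_0=P$, and let $N_{k+1}$ be the metric double of $N_k$ along the union $H$ of all copies of the $(k+1)$-th facet. Each $N_k$ is a hyperbolic manifold with right-angled corners, and $N_{|L|}$ is connected and complete, with finite volume and no boundary. The boundaries of both $M_k$ and $N_k$ are divided into walls, labelled by the remaining forms. We show by induction that there is a diffeomorphism $M_k\cong N_k$ preserving the labels, starting from the identity for $k=0$.

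Identify $M_k$ with $N_k$. Then $M_{k+1}=\{(p,t)\in N_k\times\RR:t^2=g(p)\}$, where $g\ge0$ is smooth, has zero set $H$, and has $dg\ne0$ along $H$. Any other function with these properties is $ug$ for a smooth $u>0$, and gives a diffeomorphic manifold via $t\mapsto\sqrt u\,t$. So we are free to choose $g$.

Short geodesic segments orthogonal to $H$, each parametrised at constant speed, form a collar $H\times[0,3)$ with $H\times[0,2]$ closed in $N_k$. It respects the other walls, since these meet $H$ orthogonally. Take $g=\psi(s)$ on $H\times\{s\}$ and $g=1$ outside the collar, where $\psi$ is smooth, equal to $s$ near $0$, positive for $s>0$, and equal to $1$ for $s\ge2$. Over the complement of $H\times[0,2)$, both $M_{k+1}$ and $N_{k+1}$ consist of two copies of that complement. Over the collar they are
\[
H\times\{(s,t):0\le s<3,\ t^2=\psi(s)\}\qquad\text{and}\qquad H\times(-3,3).
\]
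The second factors are smooth open arcs. Any diffeomorphism between them that sends $(s,\pm1)$ to $\pm s$ for $s\ge2$ completes the induction.

Finally, if $\ell$ is numbered last, then $\{t_\ell=0\}$ is diffeomorphic to the totally geodesic boundary of $N_{|L|-1}$.
\end{proof}

\section{The polytope $P^6$}\label{sec:P}

From now on $P$ is the polytope $P^6$ of Agol, Long and Reid.

\begin{theorem}[\cite{ALR,PV,ERT}]\label{thm:P}
In $\HH^6=\{X_1^2+\dots+X_6^2-X_0^2=-1,\ X_0>0\}$, the inequalities
\[
X_i\ge0,\qquad X_0-X_i-X_j\ge0,\qquad 2X_0+X_i-(X_1+\dots+X_6)\ge0,
\]
for distinct $i,j\in\{1,\dots,6\}$, define a right-angled polytope of finite volume with $27$ facets and $27$ ideal vertices.
\end{theorem}

\subsection{Coordinates}
We use the linear coordinates $(a,b,c;w,x,y,z)$ defined by
\[
X_0=a+b+c-2w,\quad X_{1,2}=a-w\pm x,\quad X_{3,4}=b-w\pm y,\quad X_{5,6}=c-w\pm z.
\]
Thus $w=X_0-\frac12(X_1+\dots+X_6)$, $x=\frac12(X_1-X_2)$, $a=w+\frac12(X_1+X_2)$, and similarly for $y,b$ and $z,c$. The $27$ forms of Theorem~\ref{thm:P} become
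\[
\begin{array}{lll}
a\pm w\pm x,\qquad& b\pm w\pm y,\qquad& c\pm w\pm z,\\
a\pm y\pm z,& b\pm x\pm z,& c\pm x\pm y,\\
\delta_1=b+c-a,\qquad& \delta_2=a+c-b,\qquad& \delta_3=a+b-c,
\end{array}
\]
with independent signs. We place $P$ in the hyperplane $a+b+c=1$, but write its points in homogeneous coordinates. The whole construction is encoded in the matrix
\begin{equation}\label{eq:R}
R=(r_{ij})=\begin{pmatrix}
(w+x)/a&(w+y)/b&(w+z)/c\\
(x-w)/a&(x+z)/b&(x-y)/c\\
(y-z)/a&(y-w)/b&(y+x)/c\\
(z+y)/a&(z-x)/b&(z-w)/c
\end{pmatrix}.
\end{equation}
Write $r_{ij}=\mu_{ij}/\lambda_j$, where $(\lambda_1,\lambda_2,\lambda_3)=(a,b,c)$. Then $L$ consists of the $24$ forms $\lambda_j\pm\mu_{ij}$ and the three forms $\delta_j$.

Let $\langle\cdot,\cdot\rangle$ be twice the Lorentzian product on linear forms. The forms $w,x,y,z$ are orthonormal and orthogonal to $a,b,c$, while $\langle\lambda_j,\lambda_k\rangle$ is $0$ if $j=k$ and $-1$ otherwise.

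\begin{lemma}\label{lem:meet}
Let $\alpha=\pm\mu_{ij}$ and $\beta=\pm\mu_{i'k}$, and suppose that $\lambda_j-\alpha$ vanishes at $p\in P$. Then $\delta_j(p)\ne0$. If $\lambda_k-\beta$ also vanishes at $p$, then $\langle\alpha,\beta\rangle\ge0$.
\end{lemma}

\begin{proof}
Two forms in $L$ that vanish at $p$ are equal or orthogonal. Now observe that $\langle\lambda_j-\alpha,\delta_j\rangle=-2$ and $\langle\lambda_j-\alpha,\lambda_k-\beta\rangle\le\langle\alpha,\beta\rangle$.
\end{proof}

Taking $\beta=-\alpha$ shows that $a,b,c>0$ on $P$. So $R$ is defined on $P$, with entries in $[-1,1]$. Two distinct numerators in a row have product $1$, so \emph{no row contains both $1$ and $-1$} at a point of $P$.

\subsection{Symmetries}
Let $R_1,\dots,R_4$ be the rows of $R$, regarded as unordered triples. The following substitutions fix the variable that is not mentioned, and act on the rows as shown:
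\[
\begin{array}{llll}
\sigma\colon& a\to b\to c\to a,\quad& x\to y\to z\to x;\quad& R_2\to R_3\to R_4\to R_2,\ \ R_1\text{ fixed};\\
\tau\colon& a\to c\to b\to a,& w\to x\to-y\to w;\quad& R_1\to R_2\to-R_3\to R_1,\ \ R_4\text{ fixed}.
\end{array}
\]
They generate a group $G$ of isometries of $P$. It is transitive on $\pm w,\pm x,\pm y,\pm z$ and on the eight triples $\pm R_i$. Since $\sigma$ permutes the entries of $R_1$ cyclically, $G$ is also transitive on the $24$ functions $\pm r_{ij}$, and on the $24$ pairs of them that lie in a common triple.

The light-like vectors
\[
q_1=(0,1,1;0,0,0,0),\qquad q_2=(2,1,1;1,1,0,0)
\]
satisfy all $27$ inequalities, so they are ideal vertices. Their $G$-orbits have $3$ and $24$ elements, and therefore contain every ideal vertex.

\subsection{The function}
Let $M$ be the manifold \eqref{eq:M} built from $P$. For each row put
\[
U_i=\prod_{j=1}^3t_{\lambda_j-\mu_{ij}},\qquad V_i=\prod_{j=1}^3t_{\lambda_j+\mu_{ij}},\qquad\theta_i=\arg\bigl(U_i+\sqrt{-1}\,V_i\bigr).
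\]
As no row contains both $1$ and $-1$, the functions $U_i$ and $V_i$ have no common zero. We thus obtain a smooth map
\[
\boxed{\,f=\theta_1+\theta_2+\theta_3+\theta_4\colon M\to\RR/2\pi\ZZ.\,}
\]

The group $G$ acts on $M$ by permuting the $t_\ell$, and it takes $f$ to functions of the form $\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4+\mathrm{const}$. All the arguments below hold for every such function, so we may use $G$ freely to reduce the number of cases.

\section{The critical points}\label{sec:crit}

\begin{definition}
At a point of $P$, an entry of $R$ is \emph{extreme} if it equals $\pm1$, and a row is \emph{free} if it has no extreme entry.
\end{definition}

Where row $i$ is free we have $\tan^2\theta_i=e^{h_i}$, with
\begin{equation}\label{eq:h}
h_i=\sum_{j=1}^3\log\frac{1+r_{ij}}{1-r_{ij}},\qquad
dh_i(\xi)=\sum_{j=1}^3\frac{2}{\lambda_j(1-r_{ij}^2)}\bigl(\mu_{ij}(\xi)-r_{ij}\lambda_j(\xi)\bigr).
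\end{equation}

\begin{lemma}\label{lem:test}
Suppose that $f$ has a critical point above $p$, and let $F$ be the open face containing $p$. Then no row has exactly one extreme entry at $p$. Moreover, there are real numbers $\gamma_i$, all non-zero, such that
\begin{equation}\label{eq:rel}
\sum_{i\text{ free}}\gamma_i\,dh_i=0\quad\text{on }T_pF.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that row $i$ has exactly one extreme entry, so that exactly one factor $t_\ell$ of $U_iV_i$ vanishes. In the chart of Section~\ref{sec:prelim}, all the other functions $t_{\ell'}$ have zero derivative with respect to $t_\ell$ at our point. Hence $\partial f/\partial t_\ell=\pm\partial\theta_i/\partial t_\ell\ne0$, a contradiction.

Now restrict $f$ to the preimage of $F$, which covers $F$. If row $i$ is not free, then $U_i$ or $V_i$ vanishes identically there and $\theta_i$ is locally constant. If it is free, then $d\theta_i=\frac12\sin\theta_i\cos\theta_i\,dh_i$, and the coefficient is non-zero.
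\end{proof}

The symmetry $\tau$ cyclically permutes the three ridges
\[
E_1=\{r_{11}=r_{13}=1\},\qquad E_2=\{r_{22}=r_{23}=1\},\qquad E_3=\{r_{31}=r_{32}=-1\}.
\]
Their intersection is the vertex $p_0=(2,2,2;1,1,-1,1)$.

\begin{proposition}\label{prop:where}
Every critical point of $f$ lies above the $G$-orbit of $p_0$.
\end{proposition}

\begin{proof}
Let $p$ and $F$ be as in Lemma~\ref{lem:test}.

\smallskip
\emph{Step 1: some row is not free.} Otherwise only the forms $\delta_j$ can vanish at $p$, so $T_pF$ contains the $4$-dimensional space $a=b=c=0$. On this space each $dh_i$ is a combination of $\mu_{i1},\mu_{i2},\mu_{i3}$ with positive coefficients. By \eqref{eq:rel} the four forms $dh_i$ have a common zero $(w,x,y,z)\ne0$, and using $G$ we may assume that $w\ge|x|,|y|,|z|$. The numerators of the first row are then non-negative, so $dh_1=0$ forces $x=y=z=-w$. But then those of the second row are $-2w,-2w,0$, and $dh_2<0$.

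\smallskip
Some row therefore has at least two extreme entries, necessarily of the same sign, and we may assume that $p\in E_1$. Apply Lemma~\ref{lem:meet} with $\alpha=w+x$ and with $\alpha=w+z$. It shows that $\delta_1$ and $\delta_3$ do not vanish at $p$, and that an entry of $R$ can be extreme only with the sign shown here, where the dot marks an entry that cannot be extreme:
\[
\begin{pmatrix}+&+&+\\-&+&+\\-&-&+\\+&\cdot&-\end{pmatrix}.
\]
A row that is not free needs two equal signs. So row $2$ is free unless $p\in E_2$, row $3$ is free unless $p\in E_3$, and row $4$ is free.

\smallskip
\emph{Step 2: $p$ lies on $E_2$ or $E_3$.} Otherwise rows $2,3,4$ are free. Consider the following vectors, listed with the values that the numerators of these rows take on them.
\[
\begin{array}{l|ccc|c}
\quad\xi=(a,b,c;w,x,y,z)&\mu_{2j}(\xi)&\mu_{3j}(\xi)&\mu_{4j}(\xi)&\text{signs}\\\hline
\xi_1=(0,0,0;-1,1,1,1)&(2,2,0)&(0,2,2)&(2,0,2)&{+}{+}{+}\\
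\xi_2=(1,0,-1;0,1,0,-1)&(1,0,1)&(1,0,1)&(-1,-2,-1)&{+}{+}{-}\\
\xi_3=(0,0,0;-1,1,-1,1)&(2,2,2)&(-2,0,0)&(0,0,2)&{+}{-}{+}\\
\xi_4=(0,0,0;0,0,1,0)&(0,0,-1)&(1,1,1)&(1,0,0)&{-}{+}{+}
\end{array}
\]
Throughout the table $|\mu_{ij}(\xi)|\ge|\lambda_j(\xi)|$, and $|r_{ij}|<1$ in a free row. By \eqref{eq:h}, the last column therefore gives the signs of $dh_2(\xi),dh_3(\xi),dh_4(\xi)$ at every point of $F$.

The forms $a+b+c$, $a-w-x$, $c-w-z$ and $\delta_2$ vanish on all four vectors, so these are tangent to $F$ unless $r_{12}(p)=1$. In that case $F$ is the interior of the $\sigma$-invariant face $R_1=(1,1,1)$. The vectors $\xi_1,\xi_2$ are still tangent to it, and the images of $\xi_2$ under $\sigma^{\pm1}$ supply the other two sign patterns. In both cases, allowing also for $\xi\mapsto-\xi$, all eight sign patterns occur on $T_pF$. The pattern of $(\gamma_2,\gamma_3,\gamma_4)$ contradicts \eqref{eq:rel}.

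\smallskip
\emph{Step 3: $p$ lies on all three ridges.} Otherwise, using $\tau$, we may assume that $p$ lies on $E_1$ and $E_2$ only, so that the free rows are $3$ and $4$. By Lemma~\ref{lem:meet} no $\delta_j$ vanishes at $p$, and $r_{12},r_{21}$ are not extreme, since $w+y$ and $w-x$ have negative product with $x-y$. So $F$ is the interior of $E_1\cap E_2$. On this face we have
\[
a=w+x,\qquad b=x+z,\qquad c=w+z,\qquad y=x-w-z,
\]
so $w,x,z$ are homogeneous coordinates on it. Substituting in \eqref{eq:h} gives
\[
e^{h_3}=\frac{x-z}{w+z}\cdot\frac{x-w}{w+z}\cdot\frac{x}{w+z-x},\qquad
e^{h_4}=\frac xw\cdot\frac zx\cdot\frac zw=\frac{z^2}{w^2},
\]
where all numerators and denominators are positive. Hence $\partial h_3/\partial x>0$ and $\partial h_4/\partial x=0$, which contradicts \eqref{eq:rel}.
\end{proof}

\begin{proposition}\label{prop:index}
Every point above the $G$-orbit of $p_0$ is a non-degenerate critical point of $f$ of index $3$.
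\end{proposition}

\begin{proof}
It suffices to consider a point above $p_0$. The six functions $t_\ell$ that vanish there form a chart. Name them $u_i,v_i$, where
\[
\begin{array}{lll}
u_1^2=a-w-x,\qquad&u_2^2=c-x+y,\qquad&u_3^2=b-w+y,\\
v_1^2=c-w-z,&v_2^2=b-x-z,&v_3^2=a+y-z.
\end{array}
\]
For $i\le3$, one of $U_i,V_i$ is $u_iv_i$ times a non-vanishing function, and the other does not vanish. To second order, $\theta_i$ is therefore a constant plus a non-zero multiple of $u_iv_i$.

The function $\theta_4$ is locally a smooth function of $p$, hence of the squares $u_i^2,v_i^2$. At $p_0$ we have $R_4=(0,0,0)$ and $a=b=c$, so by \eqref{eq:h} its linear part in these squares is a multiple of
\[
\mu_{41}+\mu_{42}+\mu_{43}=3z-w-x+y=\sum_{i=1}^3(u_i^2-v_i^2).
\]
Altogether, there are real numbers $k$ and $k_1,k_2,k_3\ne0$ such that
\[
f=\mathrm{const}+\sum_{i=1}^3\bigl(k_iu_iv_i+k(u_i^2-v_i^2)\bigr)+\text{terms of higher order}.
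\]
Each summand is a binary quadratic form of discriminant $k_i^2+4k^2>0$, so it has signature $(1,1)$.
\end{proof}

\section{The cusps}\label{sec:cusps}

\begin{proposition}\label{prop:cusps}
Every ideal vertex of $P$ has arbitrarily small neighbourhoods whose preimage in $M$ is a finite disjoint union of products $T^5\times(0,\varepsilon]$, such that $f$ restricts to a submersion on each torus $T^5\times\{\kappa\}$.
\end{proposition}

\begin{proof}
It suffices to consider $q_1$ and $q_2$. At each of them exactly ten forms of $L$ vanish. They fall into five pairs $(\ell_k,\ell_k')$ with a common sum $\kappa$:
\[
\begin{array}{c|c|c|l}
&\kappa&(\ell_1,\ell_1')&\text{the other four pairs}\\\hline
q_1&2a&(a-\mu_{11},\,a+\mu_{11})&(a-\mu_{i1},\,a+\mu_{i1})\text{ for }i=2,3,4,\\
&&&(\delta_2,\delta_3)\\\hline
q_2&b+c-w-x&(c-\mu_{33},\,b+\mu_{32})&(b-w-y,\,c-x+y),\\
&&&(b-x\pm z,\,c-w\mp z),\\
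&&&(a-w-x,\,\delta_1)
\end{array}
\]
In both cases there is a row $m$, namely $m=1$ for $q_1$ and $m=3$ for $q_2$, such that $t_{\ell_1}$ is a factor of $U_m$, $t_{\ell_1'}$ is a factor of $V_m$, and the other four forms of that row do not vanish at the vertex.

The vertex is the only common zero of the ten forms in the hyperplane $a+b+c=1$, so $\kappa,\ell_1,\dots,\ell_5$ are affine coordinates centred at it. For small $\varepsilon$, the part of $P$ where $\kappa\le\varepsilon$ is given by $0<\kappa\le\varepsilon$ and $0\le\ell_k\le\kappa$, and the other $17$ forms are bounded away from zero on it. Each choice of signs for their square roots gives a component of the preimage, which is identified with $T^5\times(0,\varepsilon]$ by
\[
t_{\ell_k}=\sqrt\kappa\cos\varphi_k,\qquad t_{\ell_k'}=\sqrt\kappa\sin\varphi_k\qquad(k=1,\dots,5).
\]

Let a dot denote $\partial/\partial\varphi_1$. Since $\dot p=O(\kappa)$, each of those $17$ square roots satisfies $\dot t=O(\kappa)\,t$. So do $t_{\ell_k}$ and $t_{\ell_k'}$ for $k\ge2$, which do not depend on $\varphi_1$. For $i\ne m$ it follows that
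\[
\dot\theta_i=\frac{U_i\dot V_i-V_i\dot U_i}{U_i^2+V_i^2}=O(\kappa)\,\frac{U_iV_i}{U_i^2+V_i^2}=O(\kappa).
\]
On the other hand $U_m=A\sqrt\kappa\cos\varphi_1$ and $V_m=B\sqrt\kappa\sin\varphi_1$, where $|A|,|B|$ are bounded away from $0$ and $\infty$, and $\dot A,\dot B=O(\kappa)$. Hence
\[
\dot\theta_m=\frac{AB}{A^2\cos^2\varphi_1+B^2\sin^2\varphi_1}+O(\kappa).
\]
The first term is bounded away from zero, so $\dot f\ne0$ once $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose disjoint neighbourhoods of the ideal vertices as in Proposition~\ref{prop:cusps}, and remove the sets $T^5\times(0,\varepsilon)$ from $M$. What remains is a compact manifold $\bar M$ whose interior is diffeomorphic to $M$, hence to a complete hyperbolic $6$-manifold of finite volume by Lemma~\ref{lem:hyp}. The restriction of $f$ to $\partial\bar M$ has no critical points. By Propositions~\ref{prop:where} and~\ref{prop:index}, every critical point of $f$ is non-degenerate of index $3$. So $f|_{\bar M}$ is a perfect circle-valued Morse function.
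\end{proof}

\begin{remark}
The orbit of $p_0$ has $8$ points, each with $2^{21}$ preimages, so $f$ has $2^{24}$ critical points. As a check, $P$ has orbifold Euler characteristic $-1/8$ \cite{ERT}, which gives $\chi(M)=-2^{27}/8=-2^{24}$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
The function $f$ is invariant under changing the sign of $t_{\delta_1}$. So a critical point of its restriction to $Y=\{t_{\delta_1}=0\}\subset\bar M$ is a critical point of $f$. There are none, because $\delta_1>0$ on the orbit of $p_0$, where $a=b=c$. At every cusp the pair $(\ell_1,\ell_1')$ comes from a row of $R$, so $\partial/\partial\varphi_1$ is tangent to $\partial Y$, and $f|_{\partial Y}$ has no critical points either. By Ehresmann's theorem each component of $Y$ fibres over the circle, and its interior is hyperbolic by Lemma~\ref{lem:hyp}.
\end{proof}

\section{Related results and a question}\label{sec:related}

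Martelli \cite{Mar} gives another construction of a fibred hyperbolic $5$-manifold, together with a description of its monodromy. For certain complex hyperbolic manifolds, Llosa Isenrich and Py \cite{LP} obtain circle-valued Morse functions with only middle-index critical points from complex Morse theory. Kielak \cite{Kie} suggests that every real hyperbolic manifold of finite volume has such a function on a finite cover.

The fibrations in \cite{Guo} are produced by Farrell's fibring theorem, and one of the manifolds there is built from $P^7$, the next polytope in the family of \cite{PV}. It would be interesting to have formulas in higher dimension too.

\begin{question}
Let $M$ be the manifold \eqref{eq:M} built from $P^7$ or $P^8$. Is there a complex polynomial in the $t_\ell$ whose argument is a perfect circle-valued Morse function on $M$?
\end{question}

\begin{thebibliography}{IMM23}

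\bibitem[Ago13]{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[ALR01]{ALR} I. Agol, D. D. Long and A. W. Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. (2) \textbf{153} (2001), 599--621.

\bibitem[BM22]{BM} L. Battista and B. Martelli, \emph{Hyperbolic $4$-manifolds with perfect circle-valued Morse functions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2597--2625.

\bibitem[BB97]{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[BP15]{BP} V. M. Buchstaber and T. E. Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem[Dav14]{Davis} M. W. Davis, \emph{When are two Coxeter orbifolds diffeomorphic?}, Michigan Math. J. \textbf{63} (2014), 401--421.

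\bibitem[ERT12]{ERT} B. Everitt, J. G. Ratcliffe and S. T. Tschantz, \emph{Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann. \textbf{354} (2012), 871--905.

\bibitem[Guo26]{Guo} L. Guo, \emph{Infinitely many commensurability classes of hyperbolic $7$-manifolds that fiber over the circle}, arXiv:2611.30871.

\bibitem[IMM23]{IMM} G. Italiano, B. Martelli and M. Migliorini, \emph{Hyperbolic $5$-manifolds that fiber over $S^1$}, Invent. Math. \textbf{231} (2023), 1--38.

\bibitem[IM25]{IM} G. Italiano and M. Migliorini, \emph{Perfect circle-valued Morse functions on hyperbolic $6$-manifolds}, arXiv:2503.24128.

\bibitem[JNW21]{JNW} K. Jankiewicz, S. Norin and D. T. Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu \textbf{20} (2021), 957--987.

\bibitem[Kie25]{Kie} D. Kielak, \emph{Virtual fibring of manifolds and groups}, arXiv:2510.01805.

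\bibitem[LP23]{LP} C. Llosa Isenrich and P. Py, \emph{Groups with exotic finiteness properties from complex Morse theory}, arXiv:2310.04073.

\bibitem[L\"ob31]{Lob} F. L\"obell, \emph{Beispiele geschlossener dreidimensionaler Clifford--Kleinscher R\"aume negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig \textbf{83} (1931), 167--174.

\bibitem[Mar25]{Mar} B. Martelli, \emph{A $4$-dimensional pseudo-Anosov homeomorphism}, arXiv:2511.10530.

\bibitem[PV05]{PV} L. Potyagailo and E. Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. \textbf{80} (2005), 63--73.

\bibitem[Wis21]{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
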